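\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Rigidity and sharp existence on surfaces with boundary]{Rigidity and sharp existence criteria for discrete conformal structures on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zheng classified the discrete conformal structures on ideally triangulated surfaces with boundary into six types, and studied their rigidity and existence for certain ranges of weights. For all six types and arbitrary weights, we prove that the boundary lengths determine the structure, and we give a necessary and sufficient condition for every vector of boundary lengths to occur. The condition involves a new linear obstruction, which shows that the existence theorems of Guo--Luo and Xu--Zheng need an additional hypothesis. We also treat the structures twisted by a nonzero cocycle.
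\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic definitions and previous results}

Let $\Sigma$ be a compact connected surface with boundary components indexed by $B=\{1,\dots,N\}$. Let $\mathcal T$ be an ideal triangulation of $\Sigma$, with edge set $E$ and face set $F$. We assume that an edge $\{ij\}$ joins two distinct boundary components and is determined by them. A vector $l\in\R^E_{>0}$ turns each face $\{ijk\}$ into a right-angled hyperbolic hexagon, and $\Sigma$ into a hyperbolic surface with geodesic boundary. The \emph{generalized angle} $\theta_i^{jk}$ is the length of the side of this hexagon on the component $i$. The \emph{generalized combinatorial curvature}
\[
K_i=\sum_{\{ijk\}\in F}\theta_i^{jk}
\]
is the length of that component.

Following Glickenstein--Thomas \cite{GT}, Xu and Zheng \cite{XZ1} define a discrete conformal structure as a map from factors $f\in\R^N$ to real partial edge lengths $d_{ij}=d_{ij}(f_i,f_j)$ with
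\begin{equation}\label{axiom}
l_{ij}=d_{ij}+d_{ji}>0,\qquad
\frac{\partial l_{ij}}{\partial f_i}=\coth d_{ij},\qquad
\frac{\sinh d_{ij}\sinh d_{jk}\sinh d_{ki}}{\sinh d_{ji}\sinh d_{kj}\sinh d_{ik}}=1 .
\end{equation}
Their classification has six types, which we group into three families. We adopt the sign pattern of \cite[Remark 1.7]{XZ2}: in a face, either all partial lengths are positive, or exactly the two issuing from one boundary component are negative. This pattern propagates around the component. It is therefore recorded by a set $B_-\subset B$ of pairwise non-adjacent components. Put $B_+=B\setminus B_-$ and $\sigma_i=\pm1$ for $i\in B_\pm$. An edge is a \emph{B-edge} if it meets $B_-$, and an \emph{A-edge} otherwise. With weights $\eta\in\R^E$, the families are
\begin{align}
\cosh l_{ij}&=-\sigma_i\sigma_j\sqrt{(1+\alpha_ie^{2f_i})(1+\alpha_je^{2f_j})}+\eta_{ij}e^{f_i+f_j},\tag{I}\\
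\cosh l_{ij}&=\sigma_i\sigma_j\sqrt{(e^{2f_i}-1)(e^{2f_j}-1)}+\eta_{ij}e^{f_i+f_j},\tag{II}\\
\cosh l_{ij}&=-\sigma_i\sigma_j\cosh(f_j-f_i-C_{ij})+\eta_{ij}e^{f_i+f_j}.\tag{III}
\end{align}
In family I, $\alpha_i\in\{-1,0,1\}$ and $1+\alpha_ie^{2f_i}>0$. In family II, $f_i>0$. In family III, $C$ is a cocycle: $C_{ij}=-C_{ji}$, and $C_{ij}+C_{jk}+C_{ki}=0$ on each face. For $B_-=\emptyset$ these are the structures (A1), (A2), (A3). For $B_-\ne\emptyset$ they are the \emph{mixed structures} I, II, III. As in \cite{XZ2}, we take $C\equiv0$ unless we say otherwise.

The \emph{admissible space} $\Omega$ is the set of $f$ for which all right-hand sides exceed $1$. We always assume $\Omega\neq\emptyset$. We write $\Omega^d\subset\Omega$ for the set where the partial lengths exist, that is, where \eqref{axiom} has a real solution with $\sigma_id_{ij}>0$. This is the domain of the discrete conformal structure itself. For (A1), (A2) and (A3) it equals $\Omega$. For a mixed structure it can be smaller, or empty (Lemmas \ref{lem:d} and \ref{lem:P}).

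The structure (A1) with $\alpha\equiv0$ is the vertex scaling studied by Guo \cite{Guo} and Li--Xu--Zhou \cite{LXZ}. The structures (A1) with $\alpha\equiv1$, (A2) with $\eta\le1$, and (A3) are generalized circle packings of Guo--Luo. For these, \cite[Theorem 1.4]{GL} states that $K$ is an embedding with image $\R^N_{>0}$. Xu \cite{Xu} proved rigidity for (A2) under a condition on the weights. The most general statement that we know is \cite[Theorem 1.8]{XZ2}, which asserts the following.
\begin{center}
\small
\begin{tabular}{lll}
\hline
Type & $K$ is injective if & and has image $\R^N_{>0}$ if also\\
\hline
(A1) & $\eta_{ij}>\max(0,\alpha_i\alpha_j)$ & $\alpha\ge0$\\
(A2) & $\eta>-1$ & $\eta\le0$\\
(A3) & $\eta>0$ & (no condition)\\
mixed I & $\eta>1$ & $\alpha\ge0$, and $\alpha_j\alpha_k=0$ for $\{ijk\}\in F$, $i\in B_-$\\
mixed II & $\eta\ge1$ & (left open)\\
mixed III & $\eta>0$ & (no condition)\\
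\hline
\end{tabular}
\end{center}
Existence in the other cases is left open in \cite[Remarks 3.8, 4.5, 7.6, 8.10]{XZ2}, and nonzero cocycles are not treated.

Two points must be corrected before these results can be extended. First, the existence statements of \cite{GL,XZ2} fail for some of the stated weights.

\begin{example}\label{ex:pants}
Let $\Sigma$ be a pair of pants made of two hexagons $\{123\}$. Take (A3) with $\eta_{12}=\eta_{13}=1/2$ and $\eta_{23}=9/2$, and put $x_i=e^{-f_i}$. The conditions $l_{12},l_{13}>0$ read $x_1+x_2<1$ and $x_1+x_3<1$. Hence
\[
\cosh l_{23}=\frac{9-x_2^2-x_3^2}{2x_2x_3}>\frac72 .
\]
The curvature $K_1=K_2=K_3=2\arccosh2$ forces $\cosh l_{23}=2$, so it is not attained.
\end{example}

Second, the rigidity proofs in \cite{XZ2} for the mixed structures use the signs of the partial lengths at every point of $\Omega$, although these lengths exist only on $\Omega^d$. In fact $K$ need not be injective on $\Omega$ (Example \ref{ex:fold}). We therefore treat both domains.

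\subsection{Main results}

We replace $f_i$ by a \emph{radius} $x_i$, which is the variable $u_i$ of \cite{XZ2} up to sign and translation:
\begin{equation}\label{radii}
e^{-f_i}=
\begin{cases}
\sinh(\sigma_ix_i),\ e^{\sigma_ix_i},\ \cosh x_i&\text{in family I, for }\alpha_i=1,\,0,\,-1,\\
\sin x_i&\text{in family II},\\
\sigma_ix_i&\text{in family III}.
\end{cases}
\end{equation}
We choose $\sigma_ix_i>0$ when $\alpha_i=-1$ in family I. In family II we choose $x_i\in(0,\pi)$ with $\sigma_i\cos x_i>0$.

The next definitions are made in three cases: family I with $\alpha\ge0$ and $\eta>0$; the structure (A2); and family III with $\Omega^d\ne\emptyset$ and any $C$. On an A-edge put
\[
\lambda_{ij}=
\begin{cases}
\arccosh\eta_{ij},\ \log\eta_{ij},\ \log(\eta_{ij}/2)&\text{in family I, for }\alpha_i+\alpha_j=2,\,1,\,0,\\
\arccos(-\eta_{ij})\text{ if }\eta_{ij}\le1,\ \ +\infty\text{ if not}&\text{in family II},\\
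\sqrt{2\eta_{ij}}&\text{in family III}.
\end{cases}
\]
On a B-edge put $\lambda_{ij}=+\infty$ in family I, and $\lambda_{ij}=-\sqrt{-2\eta_{ij}}$ in family III. These expressions make sense by Lemma \ref{lem:P}. Let $B_0=\{i:\alpha_i=0\}$ in family I, and $B_0=\emptyset$ otherwise. Let
\[
S_{ij}(x)=e^{-C_{ij}/2}x_i+e^{C_{ij}/2}x_j,
\]
which is just $x_i+x_j$ when there is no cocycle. Finally, define the convex polytope
\[
P=\{x\in\R^N:\ \sigma_ix_i>0\text{ for }i\notin B_0,\quad S_{ij}(x)<\lambda_{ij}\text{ for }\{ij\}\in E\}.
\]

\begin{definition}\label{def:coll}
A nonempty set $Z\subset B_+\setminus B_0$ is \emph{collapsible} if there is $x\in\R^N$ such that
\begin{enumerate}
\item $x_i=0$ for $i\in Z$, and $\sigma_ix_i>0$ for $i\notin Z\cup B_0$;
\item $S_{ij}(x)=\lambda_{ij}$ on the edges meeting $Z$, and $S_{ij}(x)<\lambda_{ij}$ on the other edges.
\end{enumerate}
\end{definition}

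This is a finite linear system determined by the weights. Our main theorem decides rigidity and surjectivity for all six types and all weights.

\begin{theorem}\label{main}
Consider any of the six types, with arbitrary weights such that $\Omega^d\neq\emptyset$. Then $K$ is a diffeomorphism from $\Omega^d$ onto an open subset of $\R^N_{>0}$. Moreover, the following hold.
\begin{description}
\item[(i)] For (A1), the image is $\R^N_{>0}$ if and only if $\alpha\ge0$ and there is no collapsible set.
\item[(ii)] For (A2), the image is $\R^N_{>0}$ if and only if every boundary component meets an edge with $\eta_{ij}\le0$ and there is no collapsible set.
\item[(iii)] For (A3) and the mixed structure III, the image is $\R^N_{>0}$ if and only if there is no collapsible set.
\item[(iv)] For the mixed structures I and II, the image is never $\R^N_{>0}$.
\end{description}
\end{theorem}

\begin{remark}
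The rigidity of (A1), (A2) and (A3), for the weights in the table, is due to Xu--Zheng \cite{XZ2} and their predecessors. For these three types, a member $v$ of a collapsible set satisfies $\lambda_{jk}>\lambda_{vj}+\lambda_{vk}$ in every face $\{vjk\}$. So there is no collapsible set if each $v\notin B_0$ lies in at least one face with $\lambda_{jk}\le\lambda_{vj}+\lambda_{vk}$.

On the other hand, collapsible sets occur on every triangulation. Take $\lambda=\pi/6$ on the edges at $v$ and $\lambda=\pi/2$ elsewhere. Then $\{v\}$ is collapsible, with $x_j=\pi/6$ for $j\ne v$. This gives counterexamples to surjectivity for (A1) with $\alpha\equiv1$, for (A2) with $\eta\le0$, and for (A3). The step that fails in \cite[Lemma 4.6]{GL} and \cite[Lemma 3.6]{XZ2} is the claim that $f_v\to+\infty$ forces $\theta_v^{jk}\to0$.
\end{remark}

The second theorem concerns the mixed length formulas on the whole of $\Omega$. It covers all the weights in the table.

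\begin{theorem}\label{mixed}
Let $B_-\ne\emptyset$.
\begin{description}
\item[(i)] Consider the mixed structure I with $\eta>0$. If $\alpha\ge0$, then $K$ is a diffeomorphism from $\Omega$ onto an open set. One has $K(\Omega)=\R^N_{>0}$ if and only if $\alpha\ge0$, every $i\in B_-$ has a neighbor in $B_0$, and there is no collapsible set.
\item[(ii)] For the mixed structure II with $\eta\ge1$, and the mixed structure III with $\eta>0$, one never has $K(\Omega)=\R^N_{>0}$.
\end{description}
\end{theorem}

In terms of radii, family II takes the same form for every choice of $B_-$:
\begin{equation}\label{sph}
\cosh l_{ij}=\frac{\eta_{ij}+\cos x_i\cos x_j}{\sin x_i\sin x_j},\qquad x\in(0,\pi)^N .
\end{equation}
Xu \cite[Section 2]{Xu} proposed this extension of (A2) and left its rigidity open. Some restriction is needed, since replacing every $x_i$ by $\pi-x_i$ preserves $l$. Let $W$ be the set of $x\in(0,\pi)^N$ such that, for every oriented edge $(i,j)$,
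\[
\eta_{ij}+\cos(x_i+x_j)>0\quad\text{and}\quad\cos x_j+\eta_{ij}\cos x_i>0 .
\]
For Guo--Luo's weights $\eta\le1$, passing to $W$ removes the first obstruction in Theorem \ref{main} (ii).

\begin{theorem}\label{glued}
Let $\eta>-1$. The set $W$ is convex and contains the space $\Omega^d$ of family II for every $B_-$. The map $K$ is a diffeomorphism from $W$ onto an open set. If $\eta\le1$, then $W$ is the polytope $P$ of (A2), and $K(W)=\R^N_{>0}$ if and only if there is no collapsible set.
\end{theorem}

Finally we allow a nonzero cocycle. The Jacobian $\partial K/\partial x$ need not be symmetric in this case, so the variational argument of \cite{GL,XZ2} does not apply.

\begin{theorem}\label{twisted}
Consider (A3) or the mixed structure III, with any cocycle $C$ and with $\Omega^d\ne\emptyset$.
\begin{description}
\item[(i)] If there is no collapsible set, then $K(\Omega^d)=\R^N_{>0}$.
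\item[(ii)] Suppose that, for every face and every ordering $i,j,k$ of its boundary components,
\begin{equation}\label{triangle}
|\lambda_{jk}|\le e^{C_{ki}/2}|\lambda_{ij}|+e^{C_{ji}/2}|\lambda_{ik}| .
\end{equation}
Then $K:\Omega^d\to\R^N_{>0}$ is a diffeomorphism.
\item[(iii)] Without \eqref{triangle}, $K$ need not be injective, even for (A3).
\end{description}
\end{theorem}

We do not describe the image of $K$ when it is a proper subset of $\R^N_{>0}$, and we do not claim the converse of Theorem \ref{twisted} (i) for $C\not\equiv0$.

\subsection{Basic ideas of the proofs}

The Jacobian $\partial K/\partial x$ is positive definite on $\Omega^d$ by the computation of \cite{XZ2}. This gives rigidity in families II and III, where we find convex domains. In family I the set $\Omega^d$ need not be convex. There we show that any two of its metrics also belong to a common structure of family III. For the three Guo--Luo structures, $\cosh l_{ij}$ is the inversive distance of two circles of radii $x_i,x_j$ whose centers are at distance $\lambda_{ij}$, in hyperbolic, spherical or Euclidean geometry; compare Bobenko--Lutz \cite{BL}. In these terms our reduction is an algebraic version of the Pogorelov map \cite{Pog}, which Ma--Schlenker \cite{MS} applied to inversive distance packings. For Theorem \ref{mixed} (i) we use instead the monotonicity associated with a convex-concave function \cite{Roc}.

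Once $K$ is an open embedding, it is onto exactly when it is proper. We show that a degeneration with bounded curvature spreads from one edge to all edges at a boundary component, and this produces a collapsible set. With a cocycle, we obtain existence from a degree argument and rigidity from diagonal dominance. Diagonal dominance was proved for vertex scalings by Li--Xu--Zhou \cite{LXZ}.

\subsection{Organization of the paper}

Section \ref{s:var} describes the domains and the Jacobian. Section \ref{s:rig} proves the rigidity parts of Theorems \ref{main}, \ref{mixed} and \ref{glued}, and Section \ref{s:ex} proves their existence parts. Section \ref{s:tw} proves Theorem \ref{twisted}.

\section{Admissible spaces and variations of generalized angles}\label{s:var}

\subsection{Some basic facts}

We write $z_{ij}=\cosh l_{ij}$, $s_i=e^{f_i}$ and $\phi_i=e^{-f_i}$. In a fixed face we write $\theta_i$ for $\theta_i^{jk}$. The cosine law for right-angled hexagons is
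\begin{equation}\label{cos}
\cosh\theta_i=\frac{z_{jk}+z_{ij}z_{ik}}{\sinh l_{ij}\sinh l_{ik}}
=(1+R_i)\coth l_{ij}\coth l_{ik},\qquad R_i=\frac{z_{jk}}{z_{ij}z_{ik}} .
\end{equation}
By the sine law, $A=\sinh l_{ij}\sinh l_{ik}\sinh\theta_i$ is symmetric in $i,j,k$. The derivative cosine law (see \cite{GL,XZ2}) is
\begin{equation}\label{dcos}
d\theta_i=\frac{\sinh l_{jk}}{A}\,\big(dl_{jk}-\cosh\theta_j\,dl_{ij}-\cosh\theta_k\,dl_{ik}\big).
\end{equation}

By an \emph{embedding} we mean a diffeomorphism onto an open set.

\begin{lemma}\label{lem:an}
Let $U\subset\R^N$ be open and nonempty, and let $K:U\to\R^N_{>0}$ be smooth.
\begin{description}
\item[(a)] If $U$ is convex and all Jacobians of $K$ lie in one open convex set of invertible matrices, then $K$ is an embedding.
\item[(b)] If $K$ is an embedding, then it is onto $\R^N_{>0}$ if and only if it is proper as a map to $\R^N_{>0}$.
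\end{description}
\end{lemma}

\begin{proof}
We have $K(y)-K(x)=\bar J(y-x)$, where $\bar J$ is the average of the Jacobian over the segment from $x$ to $y$. In (a) this average is invertible. For (b), a homeomorphism is proper, and a proper embedding has open and closed image.
\end{proof}

In particular, (a) applies when the Jacobians have positive definite symmetric part.

\subsection{The admissible spaces}

In families I, II and III respectively, put
\[
c_i=\sigma_i\sqrt{1+\alpha_is_i^2},\qquad c_i=\sigma_i\sqrt{s_i^2-1}=\cot x_i,\qquad c_i=\sigma_is_i=1/x_i .
\]
Then $z_{ij}-\eta_{ij}s_is_j$ equals $-c_ic_j$, $c_ic_j$ and $-\frac12(c_i/c_j+c_j/c_i)$ respectively. Differentiation gives, in all three families, $df_i/dx_i=-c_i$ and
\begin{equation}\label{dz}
\frac{\partial z_{ij}}{\partial f_i}=z_{ij}+\frac{c_j}{c_i},\qquad
\frac{\partial z_{ij}}{\partial x_i}=-a_{ij},\quad\text{where }a_{ij}=c_j+c_iz_{ij}.
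\end{equation}
The second formula also holds for \eqref{sph} when some radii equal $\pi/2$. We attach to each edge the quadratic form
\[
Q_{ij}(\xi)=\xi_i^2+\xi_j^2+2z_{ij}\xi_i\xi_j=(\xi_j+e^{l_{ij}}\xi_i)(\xi_j+e^{-l_{ij}}\xi_i).
\]

\begin{lemma}\label{lem:d}
A point of $\Omega$ lies in $\Omega^d$ if and only if $e^{l_{ij}}|c_i|<c_j$ on every edge with $i\in B_-$. Equivalently,
\begin{equation}\label{dcond}
c_i+c_j>0\quad\text{and}\quad Q_{ij}(c)>0\qquad\text{on every B-edge}.
\end{equation}
On $\Omega^d$ we have $a_{ij}>0$ for all oriented edges.
\end{lemma}

\begin{proof}
If $d_{ij}+d_{ji}=l_{ij}$, then $\sinh l_{ij}\coth d_{ij}=z_{ij}+\sinh d_{ji}/\sinh d_{ij}$. By \eqref{dz}, the second condition of \eqref{axiom} therefore says that $\sinh d_{ji}/\sinh d_{ij}=c_j/c_i$. This implies the third condition. The function $d\mapsto\sinh(l-d)/\sinh d$ maps $(0,l)$ onto $(0,\infty)$, and $(-\infty,0)$ onto $(-\infty,-e^l)$. This proves the first assertion, and the other two follow from it.
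\end{proof}

A cocycle can be removed on a single face. Choose numbers $\beta_r$ with $C_{rs}=\beta_s-\beta_r$ on that face. The substitution
\begin{equation}\label{gauge}
\tilde f_r=f_r-\beta_r,\quad \tilde x_r=e^{\beta_r}x_r,\quad
\tilde\eta_{rs}=e^{\beta_r+\beta_s}\eta_{rs},\quad
\tilde\lambda_{rs}=e^{(\beta_r+\beta_s)/2}\lambda_{rs}
\end{equation}
preserves the lengths and replaces $C$ by $0$. It turns $S_{rs}(x)<\lambda_{rs}$ into $\tilde x_r+\tilde x_s<\tilde\lambda_{rs}$.

\begin{lemma}\label{lem:P}
In terms of radii, the following hold.
\begin{description}
\item[(a)] In family I with $\alpha\ge0$, every A-edge has $\eta_{ij}>\alpha_i\alpha_j$. If also $\eta>0$ on the B-edges, then $\Omega=P$.
\item[(b)] In family II, every A-edge has $\eta_{ij}>-1$. For (A2), $\Omega=P\cap(0,\pi/2)^N$.
\item[(c)] In family III with any $C$, $\Omega^d\neq\emptyset$ if and only if $\sigma_i\sigma_j\eta_{ij}>0$ on all edges. In that case $\Omega^d=P$.
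\end{description}
\end{lemma}

\begin{proof}
On a B-edge of family I with $\alpha\ge0$ and $\eta_{ij}>0$, the inequality $z_{ij}>1$ is automatic. On the other edges, \eqref{radii} gives $(z_{ij}-1)\phi_i\phi_j=G_{ij}(S_{ij}(x))$, where
\begin{equation}\label{G}
G_{ij}(S)=
\begin{cases}
\eta_{ij}-\cosh S,\ \ \eta_{ij}-e^S,\ \ \eta_{ij}-2e^S&\text{in family I, for }\alpha_i+\alpha_j=2,\,1,\,0,\\
\eta_{ij}+\cos S&\text{in family II},\\
\eta_{ij}-\sigma_i\sigma_jS^2/2&\text{in family III}.
\end{cases}
\end{equation}
Since $\Omega\ne\emptyset$, this proves (a) and (b), and it handles the A-edges in (c). For a B-edge in (c), we may assume $C=0$ by \eqref{gauge}. The length formula of family III is then equivalent to
\begin{equation}\label{euc}
Q_{ij}(x)=2\sigma_i\sigma_j\eta_{ij}.
\end{equation}
Since $Q_{ij}(c)=Q_{ij}(x)/(x_ix_j)^2$, condition \eqref{dcond} says that $x_i+x_j<0$ and $\eta_{ij}<0$. Given this, $z_{ij}>1$ is equivalent to $x_i+x_j<\lambda_{ij}$. Finally, $P$ contains every $x$ that is sufficiently small and positive on $B_+$ and sufficiently negative on $B_-$.
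\end{proof}

\subsection{The Jacobian}

Fix a face, and put $M_{rs}=\partial\theta_r/\partial x_s$ and $b_{rs}=a_{rs}/\sinh l_{rs}$. By \eqref{dcos} and \eqref{dz},
\begin{equation}\label{M}
M_{ii}=\frac{\sinh l_{jk}}{A}(b_{ij}\cosh\theta_j+b_{ik}\cosh\theta_k),\qquad
M_{ji}=\frac{\sinh l_{ik}}{A}(b_{ij}\cosh\theta_i-b_{ik}).
\end{equation}
The next lemma is the computation of \cite[Theorems 1.11 and 3.2]{XZ2}. We repeat it in a form that does not presuppose partial lengths.

\begin{lemma}\label{lem:J}
The matrix $M$ is symmetric, and
\begin{equation}\label{GT}
M_{ii}=z_{ij}M_{ji}+z_{ik}M_{ki}.
\end{equation}
Let $I\subset\{i,j,k\}$. If $a_{rs}>0$ for all $r\in I$ and $s\ne r$, then the principal submatrix of $M$ indexed by $I$ is positive definite.
\end{lemma}

\begin{proof}
Substituting \eqref{cos} into \eqref{M} gives
\[
A\,M_{ji}=\frac{c_i(z_{ik}+z_{ij}z_{jk})+c_j(z_{jk}+z_{ij}z_{ik})}{z_{ij}^2-1}-c_k,
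\]
which is symmetric in $i$ and $j$. Also by \eqref{cos},
\[
z_{ij}\sinh l_{ik}\cosh\theta_i-z_{ik}\sinh l_{ij}=\sinh l_{jk}\cosh\theta_j .
\]
So the coefficients of $b_{ij}$ on the two sides of \eqref{GT} agree, and the same holds for $b_{ik}$.

If $i\in I$, then $M_{ii}>0$. The minor $M_{ii}M_{jj}-M_{ij}M_{ji}$ is a positive multiple of
\begin{multline*}
b_{ik}b_{jk}\sinh^2\theta_k+b_{ij}b_{jk}(\cosh\theta_j\cosh\theta_k+\cosh\theta_i)\\
+b_{ik}b_{ji}(\cosh\theta_i\cosh\theta_k+\cosh\theta_j),
\end{multline*}
which is positive if $i,j\in I$. By the chain rule, $\det M$ is a positive multiple of
\[
\Big(2\cosh\theta_i\cosh\theta_j\cosh\theta_k+\sum_r\cosh^2\theta_r-1\Big)\,(b_{ij}b_{jk}b_{ki}+b_{ji}b_{kj}b_{ik}),
\]
which is positive if $I=\{i,j,k\}$. Sylvester's criterion completes the proof.
\end{proof}

Summing over the faces, we see that $\partial K/\partial x$ is positive definite wherever all $a_{ij}$ are positive. By Lemma \ref{lem:d}, $K$ is a local diffeomorphism on $\Omega^d$.

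\section{Rigidity of the discrete conformal structures}\label{s:rig}

\subsection{Rigidity of (A3) and the mixed structure III}\label{ss:III}

Here $\Omega^d=P$ is convex by Lemma \ref{lem:P}, and $\partial K/\partial x$ is positive definite. So $K$ is an embedding by Lemma \ref{lem:an}.

\subsection{Rigidity of (A2) and the mixed structure II}\label{ss:II}

For the lengths \eqref{sph} we have
\[
a_{ij}=\frac{\cos x_j+\eta_{ij}\cos x_i}{\sin^2x_i\sin x_j}.
\]
Thus $W$ is the set where all $z_{ij}>1$ and all $a_{ij}>0$. It contains every $\Omega^d$ by Lemma \ref{lem:d}. The assumption $\eta>-1$ loses nothing, because $z_{ij}>1$ forces $\eta_{ij}>0$ on a B-edge. By Lemma \ref{lem:an}, $K$ is an embedding on $W$ once we know the following.

\begin{lemma}
The set $W$ is convex, and $W=P$ if $\eta\le1$.
\end{lemma}

\begin{proof}
We examine the conditions imposed by one edge. Adding $\cos x_j+\eta_{ij}\cos x_i>0$ and $\cos x_i+\eta_{ij}\cos x_j>0$ gives $x_i+x_j<\pi$.

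Suppose $\eta_{ij}\le1$. Then $z_{ij}>1$ gives $x_i+x_j<\lambda_{ij}$. Conversely, this inequality implies $z_{ij}>1$ and
\[
\cos x_j>\cos(\lambda_{ij}-x_i)\ge\cos\lambda_{ij}\cos x_i=-\eta_{ij}\cos x_i ,
\]
and likewise with $i$ and $j$ exchanged. So the edge imposes exactly $x_i+x_j<\lambda_{ij}$.

Suppose $\eta_{ij}>1$. Then $z_{ij}>1$ is automatic. Put $y_r=\pi/2-x_r$ and $\chi(y)=\arcsin(\eta_{ij}^{-1}\sin y)$. The conditions are $y_j+\chi(y_i)>0$ and $y_i+\chi(y_j)>0$, and they imply $y_i+y_j>0$. We may therefore replace $\chi$ by $\tilde\chi(y)=\min(y,\chi(y))$. This function equals $y$ for $y\le0$ and $\chi(y)$ for $y\ge0$. On $[0,\pi/2)$ we have $\chi'>0$ and
\[
\chi'(y)^2=1-\frac{\eta_{ij}^2-1}{\eta_{ij}^2-\sin^2y},
\]
so $\chi'$ is decreasing and less than $1$. Hence $\tilde\chi$ is concave, and the two conditions define a convex set.
\end{proof}

\subsection{Rigidity of (A1) and the mixed structure I}

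Since $K$ is a local diffeomorphism, the next theorem completes the rigidity part of Theorem \ref{main}.

\begin{theorem}
In family I, for arbitrary $\alpha$ and $\eta$, the map $K$ is injective on $\Omega^d$.
\end{theorem}

\begin{proof}
Let $f,\hat f\in\Omega^d$ have the same curvature. We mark the quantities belonging to $\hat f$ with a hat. Put $p_i=c_i\phi_i$. Then
\[
\sigma_ip_i>0,\qquad \phi_i^2=p_i^2-\alpha_i,\qquad z_{ij}\phi_i\phi_j=\eta_{ij}-p_ip_j .
\]
For $w\in\R^N$, write $w/\phi$ for the vector $(w_i/\phi_i)$. These relations give the identity
\begin{equation}\label{key}
\phi_i^2\phi_j^2\,Q_{ij}(w/\phi)=q_{ij}(w)+(p_iw_j-p_jw_i)^2,
\end{equation}
where $q_{ij}(w)=2\eta_{ij}w_iw_j-\alpha_jw_i^2-\alpha_iw_j^2$ does not depend on $f$.

Take $w=p+\hat p$, and define
\[
X_i=\frac{\phi_i}{p_i+\hat p_i},\qquad \hat X_i=\frac{\hat\phi_i}{p_i+\hat p_i}.
\]
Both have the sign $\sigma_i$. By \eqref{key},
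\[
Q_{ij}(X)=\frac{q_{ij}(w)+(p_i\hat p_j-p_j\hat p_i)^2}{w_i^2w_j^2}=\hat Q_{ij}(\hat X).
\]
Call this number $2\sigma_i\sigma_j\eta^*_{ij}$. By \eqref{euc}, the structure of family III with weights $\eta^*$ and the same $B_-$ has the metric $l$ at $X$ and the metric $\hat l$ at $\hat X$.

We claim that $X$ and $\hat X$ lie in the space $\Omega^d$ of this new structure. By symmetry it suffices to treat $X$. We must verify \eqref{dcond} for the vector $(1/X_i)=w/\phi$.

Fix an edge with $i\in B_-$. Put $r=-p_i/p_j$, $\hat r=-\hat p_i/\hat p_j$ and $\psi(\rho)=-\alpha_i-2\eta_{ij}\rho-\alpha_j\rho^2$. By Lemma \ref{lem:d}, and by \eqref{key} with $p$ in place of $w$,
\begin{gather*}
p_j^2\,\psi(r)=q_{ij}(p)=\phi_i^2\phi_j^2\,Q_{ij}(c)>0,\\
-\tfrac12\,p_j\,\psi'(r)=\eta_{ij}p_j-\alpha_jp_i=\phi_i\phi_j^2\,a_{ji}>0 .
\end{gather*}
The same inequalities hold at $\hat r$. Since $\psi'$ is affine, it is negative between $r$ and $\hat r$. Hence $\psi$ is positive there.

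For $0\le\tau\le1$ let $w^\tau=p+\tau\hat p$. The ratio $-w_i^\tau/w_j^\tau$ lies between $r$ and $\hat r$, so $q_{ij}(w^\tau)>0$. By \eqref{key}, $Q_{ij}(w^\tau/\phi)>0$. Now $Q_{ij}(\xi)\le0$ whenever $\xi_i+\xi_j=0$. Therefore $w_i^\tau/\phi_i+w_j^\tau/\phi_j$ never vanishes. At $\tau=0$ it equals $c_i+c_j>0$, so it is positive at $\tau=1$. This proves the claim.

By Subsection \ref{ss:III}, $X=\hat X$. Hence $\phi=\hat\phi$ and $f=\hat f$.
\end{proof}

\subsection{Rigidity of the mixed structures on the admissible space}\label{ss:saddle}

\begin{proof}[Proof of the rigidity part of Theorem \ref{mixed} (i)]
Let $\alpha\ge0$ and $\eta>0$. Then $\Omega=P$ is convex. On a B-edge, formula (I) shows that $z_{ij}$ has positive derivative in both $f_i$ and $f_j$. On an A-edge the same follows from \eqref{dz}. So $a_{ij}=c_i\,\partial z_{ij}/\partial f_i$ has the sign $\sigma_i$ on every oriented edge.

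Let $J=\partial K/\partial x$, which is symmetric. Its block $J_+$ indexed by $B_+$ is positive definite by Lemma \ref{lem:J}. Its block $J_-$ indexed by $B_-$ is diagonal, with negative diagonal entries by \eqref{M}. The symmetric part of $\diag(\sigma)J$ is $J_+\oplus(-J_-)$, which is positive definite. The matrices $J$ for which $\diag(\sigma)J$ has positive definite symmetric part form an open convex set of invertible matrices. So Lemma \ref{lem:an} applies.
\end{proof}

\begin{example}\label{ex:fold}
On any triangulation, let all weights equal one number $\eta>1$, and let $s_j$ equal one large number $s$ for all $j\in B_+$. In family I, take $\alpha=-1$ on $B_-$ and $\alpha=0$ on $B_+$. Fix $i\in B_-$. All edges at $i$ have the same length, and in the three families its hyperbolic cosine is
\[
\sqrt{1-s_i^2}+\eta ss_i,\qquad
\eta ss_i-\sqrt{(s^2-1)(s_i^2-1)},\qquad
\frac{s}{2s_i}+\frac{s_i}{2s}+\eta ss_i .
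\]
Each of these functions of $s_i$ exceeds $1$ and has an interior extremum, on $(0,1)$, $(1,\infty)$ and $(0,\infty)$ respectively. The other lengths do not depend on $s_i$. So for each mixed type, two different points of $\Omega$ give the same metric, and hence the same curvature.
\end{example}

\section{Existence of the discrete conformal structures}\label{s:ex}

\subsection{Properness of the curvature map}

The existence results rest on the following theorem.

\begin{theorem}\label{proper}
Consider one of the following cases:
\begin{description}
\item[(a)] family I with $\alpha\ge0$ and $\eta>0$, where every $i\in B_-$ has a neighbor in $B_0$;
\item[(b)] the lengths \eqref{sph} on the polytope $P$ of (A2), where either $\eta\le1$, or every boundary component meets an edge with $\eta_{ij}\le0$;
\item[(c)] family III with $\Omega^d\ne\emptyset$ and any cocycle $C$.
\end{description}
Then $K:P\to\R^N_{>0}$ is proper if and only if there is no collapsible set.
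\end{theorem}

In the two alternatives of (b), $P$ lies in $(0,\pi)^N$ and in $(0,\pi/2)^N$ respectively. So $K$ is defined on all of $P$.

The proof needs a lemma on sequences of metrics. We suppress the index of the sequence. For positive sequences, $u\lesssim v$ means that $u/v$ is bounded, and $u\asymp v$ means $u\lesssim v\lesssim u$. Two consequences of \eqref{cos} will be used repeatedly. If $K$ is bounded above, then all lengths are bounded away from $0$ and all $R_i$ are bounded. Also, $\theta_i\to0$ if and only if $l_{ij},l_{ik}\to\infty$ and $R_i\to0$.

Given positive numbers $t_i$, put $g_{ij}=(z_{ij}-1)t_it_j$. When the lengths are bounded away from $0$, we have $z_{ij}\asymp g_{ij}/(t_it_j)$, and so
\begin{equation}\label{R}
R_i\asymp\frac{t_i^2\,g_{jk}}{g_{ij}\,g_{ik}} .
\end{equation}

\begin{lemma}\label{lem:deg}
Take a sequence of metrics with $K$ bounded above, such that all $t_i$ and $g_{ij}$ have finite limits $\bar t_i$ and $\bar g_{ij}$. Let $Z=\{i:\bar t_i=0\}$, and call an edge \emph{tight} if $\bar g_{ij}=0$. Assume that no tight edge has both ends in $Z$.
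\begin{description}
\item[(1)] Every tight edge has an end $v\in Z$, and all edges at $v$ are tight.
\item[(2)] If $v\in Z$ meets no tight edge, then $K_v\to0$.
\item[(3)] If $K\to0$, then $Z=B$.
\end{description}
\end{lemma}

\begin{proof}
(1) Since $t_it_j\lesssim g_{ij}$, a tight edge has an end in $Z$. Write it as $\{vj\}$ with $v\in Z$, so that $j\notin Z$. In a face $\{vjk\}$, the boundedness of $R_j$ and \eqref{R} give $t_j^2g_{vk}\lesssim g_{vj}g_{jk}\to0$. So $\{vk\}$ is tight. Repeating this around $v$ reaches every edge at $v$.

(2) In each face $\{vjk\}$ we have $z_{vj},z_{vk}\to\infty$, and $R_v\to0$ by \eqref{R}.

(3) All lengths tend to $\infty$. Suppose there is a tight edge, and let $v$ be as in (1). In a face $\{vjk\}$ we then have $j,k\notin Z$, so $z_{jk}$ is bounded. This is a contradiction, so no edge is tight. Now \eqref{R} gives $t_i^2\asymp R_i\to0$ for every $i$.
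\end{proof}

We apply the lemma with $t_i=\phi_i$, except that in family III we take $t_i=1/\phi_i$ for $i\in B_-$. In case (a),
\begin{equation}\label{gI}
g_{ij}=\eta_{ij}-t_it_j-\sigma_i\sigma_j\sqrt{(t_i^2+\alpha_i)(t_j^2+\alpha_j)} .
\end{equation}
In case (b), $g_{ij}=\eta_{ij}+\cos(x_i+x_j)$. In case (c), $g_{ij}=h_{ij}-t_it_j$, where
\begin{equation}\label{h}
h_{ij}=z_{ij}t_it_j=
\begin{cases}
\eta_{ij}-\frac12\big(e^{-C_{ij}}t_i^2+e^{C_{ij}}t_j^2\big)&\text{on an A-edge},\\[2pt]
\frac12e^{-C_{ij}}+t_i^2\big(\eta_{ij}+\frac12e^{C_{ij}}t_j^2\big)&\text{if }i\in B_- .
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{proper}]
Suppose first that there is no collapsible set. Take a sequence in $P$ whose curvatures stay in a compact subset of $\R^N_{>0}$. We show that a subsequence converges in $P$.

\emph{Step 1: the $t_i$ are bounded, and in case (b) no radius tends to $\pi$.}

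In case (a), suppose $s_v\to0$ along a subsequence. Then $v$ has a neighbor $j\in B_0$. For $v\in B_-$ this is the hypothesis. For $v\in B_+$ we have $x_v\to+\infty$, and any face at $v$ contains an A-edge $\{vj\}$. Then $x_j\to-\infty$, which forces $j\in B_0$. Take a face $\{vjk\}$. Since $|c_j|=1$ and $|c_r|\le1+s_r$ for all $r$,
\begin{gather*}
z_{vj}\le1+s_v+\eta_{vj}s_vs_j,\qquad
z_{vk}\le1+s_v+(1+s_v+\eta_{vk}s_v)s_k,\\
z_{jk}\ge\eta_{jk}s_js_k-1-s_k .
\end{gather*}
The lengths are bounded away from $0$, so the first two inequalities give $z_{vj}\lesssim s_vs_j$ and $z_{vk}\lesssim s_k$. In particular $s_j\to\infty$ and $s_k\gtrsim1$. The third then gives $z_{jk}\gtrsim s_js_k$. Hence $R_v\gtrsim1/s_v\to\infty$, a contradiction.

In case (b) we have $t_i\le1$. Suppose $y=\pi-x_v\to0$ along a subsequence. This can happen only under the alternative $\eta\le1$. Every neighbor $j$ of $v$ has $x_j<y$, so $g_{vj}\le1-\cos(y-x_j)\le y^2/2$. In a face $\{vjk\}$ we have $g_{jk}\to\eta_{jk}+1>0$. By \eqref{R}, $R_v\gtrsim y^{-2}\to\infty$, a contradiction.

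In case (c), $t$ is bounded on all of $P$. Indeed, an A-edge at $j\in B_+$ bounds $x_j$ from above, and any edge at $i\in B_-$ bounds $|x_i|$ from below.

\emph{Step 2: passing to the limit.}

Pass to a subsequence along which $t$ converges, and in case (b) also $x$. By the formulas above, all $g_{ij}$ converge. If both ends of an edge lie in $Z$, then $\bar g_{ij}$ is $\eta_{ij}-\sigma_i\sigma_j\alpha_i\alpha_j$ in case (a), $\eta_{ij}+1$ in case (b), and $\eta_{ij}$ or $\frac12e^{-C_{ij}}$ in case (c). These numbers are positive by Lemma \ref{lem:P}, so Lemma \ref{lem:deg} applies. As no $K_v$ tends to $0$, parts (1) and (2) show that the tight edges are exactly the edges meeting $Z$.

If $v\in Z$ belonged to $B_-\cup B_0$, then \eqref{gI} or \eqref{h} would give $\bar g_{vj}>0$. So $Z\subset B_+\setminus B_0$. It follows that $x$ converges to some $\bar x\in\R^N$, which vanishes on $Z$ and has $\sigma_i\bar x_i>0$ for $i\notin Z\cup B_0$. The B-edges of family I have $g_{ij}\ge\eta_{ij}$ and are not tight. By \eqref{G}, any other edge is tight if and only if $S_{ij}(\bar x)=\lambda_{ij}$. Thus $Z$ is collapsible unless it is empty. So $Z=\emptyset$ and $\bar x\in P$.

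\emph{Step 3: the converse.}

Let $Z$ be collapsible, with $x$ as in Definition \ref{def:coll}. No two members of $Z$ are adjacent, since $\lambda_{ij}>0$ for $i,j\in B_+\setminus B_0$. In case (b) all $x_j<\pi$. Under the second alternative this is clear. Under the first it holds because every $j$ has a neighbor outside $Z$.

Fix a number $L$ larger than all $e^{|C_{ij}|}$. Put $x_v^\epsilon=\epsilon$ for $v\in Z$, and $x_j^\epsilon=x_j-L\epsilon$ for $j\notin Z$. On an edge $\{vj\}$ with $v\in Z$, the difference $\lambda_{vj}-S_{vj}(x^\epsilon)$ is a positive constant times $\epsilon$. So $x^\epsilon\in P$ for small $\epsilon>0$. The function $G_{vj}$ has a simple zero at $\lambda_{vj}$; in case (b) this uses $\lambda_{vj}=x_j\in(0,\pi)$. Moreover $\phi_v/\epsilon\to1$, and $\phi_j$ has a positive limit. Hence $z_{vj}-1=G_{vj}/(\phi_v\phi_j)$ has a finite positive limit. The same is clear on the edges that do not meet $Z$. Thus $K(x^\epsilon)$ converges in $\R^N_{>0}$ while $x^\epsilon\to x\notin P$, and $K$ is not proper.
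\end{proof}

\subsection{Existence for the six types}

The remaining obstruction in Theorem \ref{main} is a lower bound on one boundary length.

\begin{lemma}\label{lem:low}
The function $K_v$ has a positive lower bound in each of the following cases:
\begin{description}
\item[(a)] on $\Omega$, if $\alpha_v=-1$ and the structure is (A1), or the mixed structure I with $\eta>0$;
\item[(b)] on $\Omega^d$, if $v\in B_-$ and the structure is the mixed structure I or II.
\end{description}
\end{lemma}

\begin{proof}
In families I and II we have $|c_r|\le1+s_r$. If $s_v\le2$, then
\[
z_{vj}\le(3+2|\eta_{vj}|)(1+s_j)
\]
for every neighbor $j$ of $v$. In case (a) we always have $s_v<1$. In case (b) the same bound also holds when $s_v>2$. Indeed, then $|c_v|\ge1$, and Lemma \ref{lem:d} gives $z_{vj}<e^{l_{vj}}<c_j\le1+s_j$.

Suppose $\theta_v\to0$ in a face $\{vjk\}$. Then $z_{vj},z_{vk}\to\infty$, so $s_j,s_k\to\infty$. In family I this forces $\alpha_j,\alpha_k\ge0$. The ratio $z_{jk}/(s_js_k)$ tends to $\eta_{jk}-\sigma_j\sigma_k\alpha_j\alpha_k$ in family I, and to $\eta_{jk}+1$ in family II. If $\{jk\}$ is an A-edge, this limit is positive by \eqref{G}, because $\Omega\neq\emptyset$. If it is a B-edge, we are in case (a) with $\eta_{jk}>0$, and the limit is again positive. Hence $R_v\gtrsim1$, which contradicts $\theta_v\to0$.
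\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{glued}]
By Section \ref{s:rig}, $K$ is an embedding on $\Omega^d$ and on $W$. By Lemma \ref{lem:an}, it is onto if and only if it is proper.

(i) If some $\alpha_v=-1$, then $K$ is not onto by Lemma \ref{lem:low} (a). If $\alpha\ge0$, then $\eta>0$ and $\Omega=P$ by Lemma \ref{lem:P}, and Theorem \ref{proper} (a) applies.

(ii) Suppose that all edges at some $v$ have $\eta_{vj}>0$, that is, $\lambda_{vj}>\pi/2$. Fix small radii at the other components, and let $x_v$ increase to $\pi/2$. This path leaves every compact subset of $\Omega$, while all lengths have finite positive limits. So $K$ is not proper. If there is no such $v$, then $\Omega=P$, and Theorem \ref{proper} (b) applies.

Part (iii) follows from Theorem \ref{proper} (c), and part (iv) from Lemma \ref{lem:low} (b). The last assertion of Theorem \ref{glued} follows from Theorem \ref{proper} (b), and its other assertions were proved in Subsection \ref{ss:II}.
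\end{proof}

\subsection{Existence of the mixed structures on the admissible space}

\begin{proof}[Proof of the existence parts of Theorem \ref{mixed}]
We begin with an upper bound. Let $i\in B_-$ in family I or III. Suppose that, uniformly on $\Omega$,
\begin{equation}\label{up}
\sinh l_{ij}\gtrsim s_j\gtrsim1\qquad\text{for every neighbor $j$ of $i$}.
\end{equation}
In a face $\{ijk\}$, the edge $\{jk\}$ is an A-edge, so $z_{jk}\le\eta_{jk}s_js_k$. By \eqref{cos}, $K_i$ is bounded above, and $K$ is not onto.

\emph{The mixed structure I.} The condition $\alpha\ge0$ is necessary by Lemma \ref{lem:low} (a), so assume it. Suppose that all neighbors $j$ of some $i\in B_-$ have $\alpha_j=1$. Then $z_{ij}\ge\sqrt{1+s_j^2}$, so $\sinh l_{ij}\ge s_j$. In a face $\{ijk\}$ we have $x_j<\lambda_{jk}$, so $s_j\gtrsim1$. Thus \eqref{up} holds and $K$ is not onto. If there is no such $i$, the assertion follows from Subsection \ref{ss:saddle}, Lemma \ref{lem:an} (b) and Theorem \ref{proper} (a).

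\emph{The mixed structure III with $\eta>0$.} For $i\in B_-$, the inequality of arithmetic and geometric means gives
\[
z_{ij}=\frac{\phi_i^2+(2\eta_{ij}+\phi_j^2)}{2\phi_i\phi_j}\ge\sqrt{1+2\eta_{ij}s_j^2}.
\]
Also $x_j<\sqrt{2\eta_{jk}}$ in a face $\{ijk\}$. So \eqref{up} holds.

\emph{The mixed structure II with $\eta\ge1$.} Fix $k\in B_+$. If $K$ were onto, there would be a sequence with $K_k\to\infty$ and $K_r\to0$ for all $r\ne k$. Every edge has an end other than $k$, so all lengths tend to $\infty$. Put $t_r=\sin x_r$, so that $g_{rs}=\eta_{rs}+\cos(x_r+x_s)$ is bounded.

On an A-edge $\{jk\}$ we have $t_jt_k\to0$ and $x_j,x_k<\pi/2$. Hence $\liminf g_{jk}\ge1$. On a B-edge $\{ik\}$, as soon as $z_{ik}\ge2$,
\[
2g_{ik}\ge g_{ik}+t_it_k=\eta_{ik}+\cos x_i\cos x_k\ge1-\cos x_k\ge t_k^2/2 .
\]
In each face at $k$, at most one of the two edges at $k$ is a B-edge. So $R_k$ is bounded by \eqref{R}, and $K_k$ is bounded by \eqref{cos}. This is a contradiction.
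\end{proof}

\section{Rigidity and existence with a nonzero cocycle}\label{s:tw}

In this section we consider family III with any $C$ and with $\Omega^d=P\ne\emptyset$.

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{twisted} (i)]
By Theorem \ref{proper}, $K:P\to\R^N_{>0}$ is proper, so it has a degree modulo $2$. It suffices to find a regular value with exactly one preimage.

We use the coordinates $t$ of \eqref{h}. By \eqref{cos},
\[
\sinh^2\theta_i=t_i^2\,
\frac{2h_{ij}h_{jk}h_{ik}+h_{jk}^2t_i^2+h_{ik}^2t_j^2+h_{ij}^2t_k^2-t_i^2t_j^2t_k^2}
{(h_{ij}^2-t_i^2t_j^2)(h_{ik}^2-t_i^2t_k^2)} .
\]
The $h_{rs}$ are polynomials in $t$ that are positive at $0$. So $K_i=t_i\kappa_i(t)$, where $\kappa_i$ extends to a smooth positive function near $0\in\R^N$. By the inverse function theorem, the extended map $K$ is a diffeomorphism from a small neighborhood $U$ of $0$ onto a neighborhood of $0$. It preserves the sign of each coordinate. If $U$ is small enough, every point of $U\cap\R^N_{>0}$ corresponds to a point of $P$.

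Recall that $t$ is bounded on $P$. By Lemma \ref{lem:deg} (3), $K\to0$ implies $t\to0$. So all preimages of a sufficiently small $\bar K\in\R^N_{>0}$ lie in $U$. Such a $\bar K$ is a regular value with exactly one preimage.
\end{proof}

\subsection{Rigidity}

For Theorem \ref{twisted} (ii) we need a property of the Jacobian that survives the substitution \eqref{gauge}.

\begin{lemma}\label{lem:dom}
Consider a face on which $C=0$ and $|\lambda_{ij}|,|\lambda_{jk}|,|\lambda_{ik}|$ satisfy the non-strict triangle inequalities. Then $M_{ii}>|M_{ji}|+|M_{ki}|$ on $P$.
\end{lemma}

\begin{proof}
We have $x_ia_{ij}=z_{ij}+x_i/x_j$, and \eqref{euc} reads $Q_{rs}(x)=\lambda_{rs}^2$. Expanding gives
\begin{gather*}
x_i^2a_{ij}^2=\sinh^2l_{ij}+\frac{\lambda_{ij}^2}{x_j^2},\\
x_i^2a_{ij}a_{ik}=z_{jk}+z_{ij}z_{ik}+\frac{\lambda_{ij}^2+\lambda_{ik}^2-\lambda_{jk}^2}{2x_jx_k}.
\end{gather*}
Define $\rho_j>0$ by $\sinh\rho_j=|\lambda_{ij}|/(|x_j|\sinh l_{ij})$, and define $\rho_k$ likewise. Since $b_{ij}>0$, the first identity says $|x_i|b_{ij}=\cosh\rho_j$. The triangle inequalities say $|\lambda_{ij}^2+\lambda_{ik}^2-\lambda_{jk}^2|\le2|\lambda_{ij}\lambda_{ik}|$. So the second identity and \eqref{cos} give
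\[
\cosh\theta_i\ge\cosh\rho_j\cosh\rho_k-\sinh\rho_j\sinh\rho_k=\cosh(\rho_j-\rho_k).
\]
Consequently
\begin{equation}\label{ratio}
e^{-\theta_i}\le b_{ik}/b_{ij}\le e^{\theta_i}.
\end{equation}
Replacing $z_{jk}$ by $1$ in \eqref{cos} gives $\cosh\theta_i>\cosh\big(\log\coth\frac{l_{ij}}2+\log\coth\frac{l_{ik}}2\big)$. That is,
\begin{equation}\label{collar}
e^{\theta_i}\tanh\tfrac{l_{ik}}2>\coth\tfrac{l_{ij}}2 .
\end{equation}

Put $H_j=M_{ji}\sinh l_{ij}$ and $H_k=M_{ki}\sinh l_{ik}$. By \eqref{M},
\[
H_j=\frac{b_{ij}\cosh\theta_i-b_{ik}}{\sinh\theta_i},\qquad
H_k=\frac{b_{ik}\cosh\theta_i-b_{ij}}{\sinh\theta_i},
\]
so $H_j+H_k>0$. Let $D=M_{ii}-|M_{ji}|-|M_{ki}|$. If $H_j,H_k\ge0$, then \eqref{GT} gives
\[
D=H_j\tanh\tfrac{l_{ij}}2+H_k\tanh\tfrac{l_{ik}}2>0 .
\]
Otherwise we may assume $H_j<0$. By \eqref{ratio}, $H_k+e^{\theta_i}H_j=e^{\theta_i}b_{ij}-b_{ik}\ge0$. Then \eqref{GT} and \eqref{collar} give
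\[
D=H_k\tanh\tfrac{l_{ik}}2-|H_j|\coth\tfrac{l_{ij}}2
\ge|H_j|\big(e^{\theta_i}\tanh\tfrac{l_{ik}}2-\coth\tfrac{l_{ij}}2\big)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted} (ii)]
On each face, \eqref{triangle} is the triangle inequality for the numbers $|\tilde\lambda_{rs}|$ of \eqref{gauge}. So Lemma \ref{lem:dom} applies to $\partial\theta/\partial\tilde x$. Passing to $\partial\theta/\partial x$ multiplies each column by a positive number, which preserves the conclusion of the lemma. Summing over the faces, we obtain
\[
\frac{\partial K_i}{\partial x_i}>\sum_{j\ne i}\Big|\frac{\partial K_j}{\partial x_i}\Big|\qquad\text{for all }i .
\]
These inequalities define an open convex set of invertible matrices. By Lemma \ref{lem:an}, $K$ is an embedding on $P$.

Suppose $v$ belongs to a collapsible set. In a face $\{vjk\}$ we get $\tilde x_j=\tilde\lambda_{vj}$ and $\tilde x_k=\tilde\lambda_{vk}$, so $\tilde\lambda_{vj}+\tilde\lambda_{vk}<\tilde\lambda_{jk}$. If $j,k\in B_+$, this violates a triangle inequality. If, say, $j\in B_-$, it reads $|\tilde\lambda_{vk}|+|\tilde\lambda_{jk}|<|\tilde\lambda_{vj}|$, which also violates one. So there is no collapsible set, and $K$ is onto by part (i).
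\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted} (iii)]
Triangulate the torus $\R^2/(3\mathbb Z)^2$ with vertices at the integer points and edges in the directions $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(1,1)$. Remove small discs around the vertices. For $\gamma>0$, let $C$ take the values $C_1=C_2=\gamma$ and $C_3=2\gamma$ on the oriented edges $e_1,e_2,e_3$. This is a cocycle.

Fix the right-angled hexagon with $(\theta_1,\theta_2,\theta_3)=(1,1,3)$, and let $l^0_n$ be the length of the side opposite $\theta_n$. Consider (A3) with weight $\eta_n=\cosh l_n^0+\cosh C_n$ on the edges of direction $e_n$. For the constant factor $f\equiv\tau\ge0$ we have
\[
\cosh l_n=\eta_ne^{2\tau}-\cosh C_n\ge\cosh l_n^0 .
\]
All faces are congruent, and every $K_i$ equals $k(\tau)=2(\theta_1+\theta_2+\theta_3)$. By \eqref{cos}, $k(\tau)\to0$ as $\tau\to\infty$.

At $\tau=0$ we have $l=l^0$ and $dl_n/d\tau=2\eta_n/\sinh l_n^0$. By \eqref{dcos} and the sine law, the derivative of $\theta_1+\theta_2+\theta_3$ with respect to $l_3$ at $l^0$ is a positive multiple of $\sinh\theta_3-\sinh(\theta_1+\theta_2)=\sinh3-\sinh2>0$. As $\gamma\to\infty$, the hexagon $l^0$ stays fixed while $\eta_3/\eta_1$ and $\eta_3/\eta_2$ tend to $\infty$. So $k'(0)>0$ for large $\gamma$. Then $k(\tau)=k(0)$ for some $\tau>0$, and $K$ is not injective.
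\end{proof}

\end{document}
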